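\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\osc}{osc}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Error Bounds on Metrized Graphs]
{Sharp Error Bounds for Eigenfunction Expansions on Metrized Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal error bounds for the eigenfunction expansion of the
Arakelov-Green's function of a metrized graph of length $\ell$. After $N$
terms the uniform error is at most $\ell/(N+1)$ for a probability measure,
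and less than $4\ell/(\pi N)$ for a signed measure. We also determine which
continuous functions have expansions converging uniformly with respect to
the measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a metrized graph, that is, a finite connected graph whose
edges are identified with line segments, and let $\ell$ be its total length.
In nonarchimedean Arakelov theory such graphs take the place of Riemann
surfaces. Each real, bounded, signed Borel measure $\mu$ of total mass one
on $\Gamma$ determines an Arakelov-Green's function $g_\mu(x,y)$. Baker and
Rumely \cite{BR} developed the corresponding spectral theory, and proved
that there is a uniformly convergent eigenfunction expansion
\begin{equation}\label{Expansion}
g_\mu(x,y) \ = \ \sum_{n=1}^\infty \frac{f_n(x)f_n(y)}{\lambda_n}\ .
\end{equation}
They deduced that every function of finite Dirichlet energy has a uniformly
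convergent expansion as well (\cite{BR}, Proposition 13.1 and Corollary
13.6).

Their proof rests on Mercer's theorem, and gives no rate of convergence.
Here we show that there is a rate depending on nothing but $\ell$, and we
find the best one. We first fix notation and state the results.

\subsection{The eigenfunction expansion of $g_\mu(x,y)$}

All functions will be real-valued, and we write $\mu(u)$ for $\int u\,d\mu$.
Let $\Dir(\Gamma)$ be the space of continuous functions which are absolutely
continuous on each edge and have $u'\in L^2(\Gamma)$. Put
\[
\la u,v\ra=\int_\Gamma uv\,dx,\qquad \la u,v\ra_{\Dir}=\int_\Gamma u'v'\,dx,
\]
and $\Dir_\mu(\Gamma)=\{u\in\Dir(\Gamma):\mu(u)=0\}$. The equation
$\Delta u=\sigma$ means that $\la u,v\ra_{\Dir}=\sigma(v)$ for all
$v\in\Dir(\Gamma)$. The function $g_\mu(\cdot,y)$ is the solution of
$\Delta u=\delta_y-\mu$ in $\Dir_\mu(\Gamma)$.

The eigenfunctions $f_n\in\Dir_\mu(\Gamma)$ and the eigenvalues
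$0<\lambda_1\le\lambda_2\le\cdots$ satisfy
\[
\la f_n,u\ra_{\Dir}=\lambda_n\la f_n,u\ra
\qquad\text{for all } u\in\Dir_\mu(\Gamma).
\]
The $f_n$ are orthonormal in $L^2(\Gamma)$, and the $f_n/\sqrt{\lambda_n}$
form an orthonormal basis of $\Dir_\mu(\Gamma)$ (\cite{BR}, \S\S3, 12). For
each $\mu$ we fix any such basis. The quantity to be estimated is
\[
\eps_N(\Gamma,\mu)\ =\ \max_{x,y\in\Gamma}
\Big|\,g_\mu(x,y)-\sum_{n=1}^N\frac{f_n(x)f_n(y)}{\lambda_n}\Big|\ .
\]

\subsection{Probability measures}

Our main result gives the largest possible error for every $N$. A star with
one edge is understood to be a segment centered at an endpoint.

\begin{theorem}\label{MainThm}
Let $\mu$ be a probability measure on a metrized graph $\Gamma$, and let
$N\ge0$. Then
\begin{equation}\label{MainIneq}
\eps_N(\Gamma,\mu)\ \le\ \frac{\pi}{2\sqrt{\lambda_{N+1}}}
\ \le\ \frac{\ell}{N+1}\ .
\end{equation}
The equality $\eps_N(\Gamma,\mu)=\ell/(N+1)$ holds for some choice of
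eigenbasis if and only if $\Gamma$ is a star with $N+1$ edges of equal
length and $\mu$ is the point mass at its center.
\end{theorem}

\noindent{\bf Example.} Take the star and the point mass in the theorem.
The eigenvalue problem splits into $N+1$ identical problems, one on each
edge, so $f_1,\dots,f_N$ can be chosen to vanish on the last edge. At the tip
$p$ of that edge the error is $g_\mu(p,p)=\ell/(N+1)$.

\subsection{Signed measures}

Theorem \ref{MainThm} is false without positivity. For signed measures the
worst case can be computed on each individual graph. Let
$0=\nu_0<\nu_1\le\cdots$ be the eigenvalues of the usual (Kirchhoff)
Laplacian on $\Gamma$, and let $R_t(x,y)$ be the kernel of $(\Delta+t)^{-1}$.

\begin{theorem}\label{SignedThm}
Let $N\ge1$, and let $\mu$ range over the signed measures of total mass one.

$A)$ For every metrized graph $\Gamma$,
\[
\sup_\mu\ \eps_N(\Gamma,\mu)\ =\
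\sup_{p\in\Gamma}\ \min_{t>0}\ \Big(1+\frac{t}{\nu_N}\Big)R_t(p,p)\ .
\]

$B)$ For all $\Gamma$, $\mu$ and $N$ we have
$\eps_N(\Gamma,\mu)<\frac4\pi\cdot\frac{\ell}{N}$, and $4/\pi$ cannot be
replaced by a smaller constant.

$C)$ If $\Gamma$ has $m$ edges, then
$\eps_N(\Gamma,\mu)\ge \ell/(\pi^2(N+m+1))$ for every $\mu$.
\end{theorem}

Thus the error has exact order $1/N$ for every pair $(\Gamma,\mu)$.

\subsection{Expansions of continuous functions}

For a continuous function $F$ on $\Gamma$, put
\[
S_N^\mu F\ =\ \mu(F)+\sum_{n=1}^N\la F-\mu(F),f_n\ra f_n\ .
\]
Fix a vertex set for $\Gamma$. Let $\cI_N$ be the family of closed intervals
obtained by cutting each edge into $N$ equal parts, and put
\[
q_N(F)=\Big(\sum_{I\in\cI_N}(\osc_I F)^2\Big)^{1/2},
\qquad \osc_IF=\max_IF-\min_IF.
\]

\begin{theorem}\label{FunctionThm}
Let $F$ be continuous on $\Gamma$.

$A)$ As $\mu$ ranges over probability measures,
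$\sup_\mu\|F-S_N^\mu F\|_\infty\to0$ if and only if $q_N(F)\to0$. Moreover
$\|F-S_N^\mu F\|_\infty\le C\,q_N(F)$ for $N\ge1$, with $C$ independent of
$F$, $N$ and $\mu$.

$B)$ As $\mu$ ranges over signed measures of total mass one,
$\sup_\mu\|F-S_N^\mu F\|_\infty\to0$ if and only if $F\in\Dir(\Gamma)$.
\end{theorem}

The class in part A) is much larger than $\Dir(\Gamma)$. It contains all
continuous functions of bounded variation, and all H\"older functions of
exponent greater than $1/2$.

\subsection{Related Work}

The closest predecessor of these theorems is \cite{BR} itself. Several other
sharp estimates involving only the length are known. Nicaise \cite{Ni} found
one for the first eigenvalue, and Friedlander \cite{Fr} for all eigenvalues.
The second inequality in (\ref{MainIneq}) comes from Friedlander's theorem;
the new part is the first. Solomyak \cite{So} proved sharp bounds, uniform
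over graphs of given length, for approximating Sobolev functions by step
functions. On an interval, $\mu(u)=0$ is a Stieltjes boundary condition, and
spectral resolutions under such conditions have a long history; see for
example Krall \cite{Kr}.

Our methods borrow several classical ideas. Bounding part of a spectral
measure by a majorant whose integral is known is the method of Chebyshev,
Markov and Stieltjes. The test function in \S\ref{DecompSection} was
suggested by Logan's extremal function $\cos^2(\pi k/2)/(1-k^2)$ \cite{Lo}.
Most of our work lies in correcting it for the branching of $\Gamma$, by
means of an obstacle problem, and for the nonlocal condition $\mu(u)=0$. The
condition $q_N(F)\to0$ is a form of the vanishing of quadratic variation,
which Wiener \cite{Wi} introduced into Fourier analysis.

Finally, Wang \cite{Wa} has recently proved the conjecture of \cite{BR} on
the tau constant. In \S\ref{SignedSection} we use that theorem to obtain the
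universal upper bound for the first eigenvalue of the canonical measure whose
possibility was raised in \cite[\S14]{BR}. Nothing else here depends on
\cite{Wa}.

\section{The resolvent and the eigenvalues}

In this section we collect some standard tools. Put
\[
T_N(x)=\sum_{n>N}\frac{f_n(x)^2}{\lambda_n}\ .
\]
By (\ref{Expansion}) and the Cauchy-Schwarz inequality,
$\eps_N(\Gamma,\mu)=\max_xT_N(x)$. Also
\begin{equation}\label{TailBound}
u(x)^2\le T_N(x)\|u\|_{\Dir}^2
\quad\text{if $u\in\Dir_\mu(\Gamma)$ is orthogonal to $f_1,\dots,f_N$.}
\end{equation}

For $t>0$ let $\cE_t(u,v)=\la u,v\ra_{\Dir}+t\la u,v\ra$ and
$\cE_t(u)=\cE_t(u,u)$. If $\sigma$ is a bounded measure (or an integrable
function, regarded as a density), then $R_t\sigma\in\Dir(\Gamma)$ is defined
by $\cE_t(R_t\sigma,v)=\sigma(v)$ for all $v\in\Dir(\Gamma)$. Thus
$R_t(x,y)=(R_t\delta_y)(x)$, and
\begin{equation}\label{Variational}
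\sigma(R_t\sigma)=\sup_{u\ne0}\frac{\sigma(u)^2}{\cE_t(u)}\ .
\end{equation}
The operator $R_t$ is symmetric. It preserves positivity, as one sees by
taking for $v$ the negative part of $R_t\sigma$. We write
$u_\pm=\max(\pm u,0)$.

\begin{lemma}\label{ResolventLemma}
There is a constant $c>0$, depending only on $\Gamma$, such that for all
$x\in\Gamma$ and $t>0$,
\begin{equation}\label{RBounds}
\max\Big(\frac1{t\ell},\frac{c}{\sqrt t}\Big)\ \le\ R_t(x,x)
\ \le\ \frac1{\sqrt t}+\frac1{t\ell}\ .
\end{equation}
Furthermore, for every signed measure $\mu$ of total mass one and every
$N\ge0$,
\begin{equation}\label{Bessel}
\sum_{n=1}^\infty\frac{f_n(x)^2}{\lambda_n+t}\le R_t(x,x),\qquad
T_N(x)\le\Big(1+\frac t{\lambda_{N+1}}\Big)R_t(x,x).
\end{equation}
\end{lemma}

\begin{proof}
Integrating $(u^2)'$ along a path from a minimum point of $u^2$ gives
\begin{equation}\label{Agmon}
u(x)^2\le\ell^{-1}\|u\|_2^2+2\|u\|_2\|u\|_{\Dir}\ .
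\end{equation}
With (\ref{Variational}) this yields the upper bound in (\ref{RBounds}). For
the lower bounds take $u=1$ and $u=(1-\sqrt t\,d(x,\cdot))_+$, where $d$ is
the path metric. The first inequality in (\ref{Bessel}) is Bessel's
inequality for $R_t\delta_x$ and the $\cE_t$-orthonormal system
$f_n/\sqrt{\lambda_n+t}$. The second follows from the first.
\end{proof}

Since $\Dir_\mu(\Gamma)$ has codimension one in $\Dir(\Gamma)$, the min-max
principle gives
\begin{equation}\label{Interlace}
\nu_{n-1}\le\lambda_n\le\nu_n\qquad(n\ge1).
\end{equation}
If $\Gamma$ has $m$ edges, then for $n\ge1$
\begin{equation}\label{Fried}
\frac{\pi^2(n+1)^2}{4\ell^2}\ \le\ \nu_n\ \le\ \frac{\pi^2(n+m)^2}{\ell^2}\ .
\end{equation}
The lower bound is Friedlander's theorem \cite[Theorem 1]{Fr}, which also
says that equality holds only for the star with $n+1$ equal edges. For the
upper bound put $k=\pi(n+m)/\ell$. The edges $e$, with Dirichlet conditions
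at their ends, together have $\sum_e\lfloor k\ell_e/\pi\rfloor\ge n+1$
eigenvalues not exceeding $k^2$, so $\nu_n\le k^2$.

\section{The error for signed measures}\label{SignedSection}

We now show that the bound (\ref{Bessel}) is already optimal when $\mu$ is
allowed to change sign.

\begin{proof}[Proof of Theorem \ref{SignedThm}]
A) For $\nu>0$ put $\Theta(p,\nu)=\min_{t>0}(1+t/\nu)R_t(p,p)$. The minimum
exists by the lower bounds in (\ref{RBounds}). By (\ref{Bessel}) and
(\ref{Interlace}), $T_N(p)\le\Theta(p,\nu_N)$ for every $\mu$.

Conversely, fix $p$ and $\nu>\nu_N$. Let $t$ attain $\Theta(p,\nu)$, and put
$u=R_t\delta_p$. We have $\frac{d}{dt}R_t(p,p)=-\|u\|_2^2$, so at the minimum
\begin{equation}\label{Critical}
u(p)=(t+\nu)\|u\|_2^2\ .
\end{equation}
As $\int u\,dx=1/t$, the measure
\[
\mu=\frac t\nu\big((t+\nu)\,u\,dx-\delta_p\big)
\]
has total mass one, and $\mu(u)=0$ by (\ref{Critical}). For
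$v\in\Dir_\mu(\Gamma)$,
\[
\la u,v\ra_{\Dir}=v(p)-t\la u,v\ra=\nu\la u,v\ra\ .
\]
Thus $u$ is an eigenfunction for $\mu$ with eigenvalue
$\nu>\nu_N\ge\lambda_N$, and so it is orthogonal to $f_1,\dots,f_N$. By
(\ref{TailBound}) and (\ref{Critical}),
\[
T_N(p)\ \ge\ \frac{u(p)^2}{\nu\|u\|_2^2}\ =\ \Theta(p,\nu)
\ \ge\ \frac{\nu_N}{\nu}\,\Theta(p,\nu_N).
\]
Now let $\nu$ decrease to $\nu_N$.

B) Take $t=\nu_N$ in part A). By (\ref{RBounds}) and (\ref{Fried}),
\[
\eps_N(\Gamma,\mu)\le\frac2{\sqrt{\nu_N}}+\frac2{\nu_N\ell}
\le\frac{4\ell}{\pi(N+1)}\Big(1+\frac2{\pi(N+1)}\Big)<\frac{4\ell}{\pi N}\ .
\]
For optimality, let $\Gamma$ be a star with $N$ edges of length $\pi/2$ and
one more edge of length $a=\frac\pi2\sqrt N$, whose tip is $p$. Each edge
supports a function which vanishes at the center and has Rayleigh quotient
at most $1$, so $\nu_N\le1$. Using a hyperbolic sine on the last edge in
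(\ref{Variational}), we get
\[
(1+t/\nu_N)R_t(p,p)\ \ge\ (1+t)\frac{\tanh(a\sqrt t)}{\sqrt t}
\ \ge\ 2\tanh(a/2).
\]
For the last step, use $1+t\ge2\sqrt t$ when $\sqrt t\ge\frac12$, and the
monotonicity of $\tanh(z)/z$ otherwise. Since $\ell=\frac\pi2(N+\sqrt N)$,
part A) shows that $N\sup_\mu\eps_N(\Gamma,\mu)/\ell\to4/\pi$.

C) We have
$\ell\,\eps_N(\Gamma,\mu)\ge\int T_N\,dx=\sum_{n>N}1/\lambda_n$. By
(\ref{Interlace}) and (\ref{Fried}), this is at least
$\ell^2/(\pi^2(N+m+1))$.
\end{proof}

\medskip
\noindent{\bf Application: The first eigenvalue of the canonical measure.}
\medskip

The canonical measure is the signed measure of total mass one for which
$g_\mu(x,x)$ is constant. The constant is $\tau(\Gamma)$, and
$0<\tau(\Gamma)\le\ell/4$ (\cite{BR}, \S14). Baker and Rumely observed that a
universal upper bound for its first eigenvalue on graphs of length one would
imply their conjecture that $\tau(\Gamma)\ge c_0\ell$ for an absolute
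constant $c_0>0$. The converse holds too, and the conjecture is now Wang's
theorem \cite{Wa}.

\begin{corollary}
For the canonical measure, $\lambda_1\le16/\tau(\Gamma)^2$. Consequently
$\lambda_1\ell^2$ is bounded by an absolute constant.
\end{corollary}

\begin{proof}
Write $\lambda_1=k^2$. Lemma \ref{ResolventLemma} with $N=0$ and $t=k^2$
gives $k\tau(\Gamma)\le2+2/(k\ell)$, which is at most $4$ if $k\ell\ge1$. If
$k\ell<1$, then $k\tau(\Gamma)<1/4$.
\end{proof}

\section{A decomposition of the point mass}\label{DecompSection}

In this section we prepare for the proof of Theorem \ref{MainThm}. We will
write evaluation at a point $p$ in the form
$f(p)=\la f,\eta\ra+\la f,X\ra_{\Dir}$, with sharp control of $\eta$ and $X$.

Let $r(x,y)$ be the effective resistance, and put $L=\pi/2$.

\medskip
\noindent{\bf Convention.} Throughout this section $\mu$ is a probability
measure, and $p,w\in\Gamma$ satisfy
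\begin{equation}\label{Hyp}
r(p,w)=L,\qquad R_1(p,p)\ge\pi/4\ .
\end{equation}

\subsection{The voltage as a coordinate}

Let $s$ be the piecewise affine function with $\Delta s=\delta_p-\delta_w$
and $s(w)=0$. In the notation of \cite{BR}, $s(x)=j_w(x,p)$. We have
$0\le s\le s(p)=L$. Also $|s'|\le1$, since the values of $|s'|$ on a generic
level set add up to the total current $1$. Put
\[
d\omega=(s')^2\,dx,\qquad \rho=1-(s')^2\ \ge\ 0.
\]
Suppose $\phi$ has a Lipschitz derivative on $[0,L]$. Testing the equation
for $s$ against $\phi'(s)u$ gives, for $u\in\Dir(\Gamma)$,
\begin{equation}\label{Chain}
\la\phi(s),u\ra_{\Dir}=\phi'(L)u(p)-\phi'(0)u(w)-\int\phi''(s)\,u\,d\omega\ .
\end{equation}
The case $u=1$ shows that $s$ carries $\omega$ to Lebesgue measure on
$[0,L]$. We will use in particular the function
\[
\beta(t)=t-\sin t,
\]
which satisfies $0\le\beta(t)\le\sin t$ on $[0,L]$ and
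$\Delta\beta(s)=\delta_p-\sin(s)\,\omega$.

For the extremal star, the right choice is $X=\beta(s)$ and $\eta=\sin s$.
In general we subtract two corrections from $\beta(s)$. The first accounts
for $\rho$, and the second for $\mu$.

\subsection{The correction for the graph}

\begin{lemma}\label{ObstacleLemma}
We can write $\beta(s)=U+G$, with $U,G\ge0$ in $\Dir(\Gamma)$, in such a way
that
\begin{equation}\label{GEq}
\la G,u\ra_{\Dir}=\int\rho\,Uu\,dx-\int Du\,d\omega
\qquad\text{for all }u\in\Dir(\Gamma),
\end{equation}
where $D$ is measurable, $0\le D\le\sin s$, and $DU=0$.
\end{lemma}

\begin{proof}
If $\rho=0$ almost everywhere, take $G=D=0$. Otherwise the form
$\|u\|_{\Dir}^2+\int\rho u^2dx$ is coercive on $\Dir(\Gamma)$, so the
continuous convex functional
\[
\tfrac12\|u\|_{\Dir}^2+\tfrac12\int\rho u^2\,dx-u(p)+\int u_+\sin s\,d\omega
\]
has a minimizer $U$. The condition that its subdifferential at $U$ contain
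zero reads
\[
\la U,u\ra_{\Dir}+\int\rho\,Uu\,dx=u(p)-\int hu\sin s\,d\omega,
\]
where $0\le h\le1$, $h=1$ on $\{U>0\}$, and $h=0$ on $\{U<0\}$. Taking
$u=U_-$ gives $-\|U_-\|_{\Dir}^2-\int\rho U_-^2\,dx=U_-(p)\ge0$, so $U\ge0$.

Put $G=\beta(s)-U$ and $D=(1-h)\sin s$. Then $DU=0$, and (\ref{GEq}) follows
from (\ref{Chain}). Where $G<0$ we have $U\ge G_->0$ and $D=0$. Taking
$u=G_-$ in (\ref{GEq}) therefore gives
$-\|G_-\|_{\Dir}^2\ge\int\rho G_-^2\,dx$, so $G\ge0$.
\end{proof}

Note that $G(w)=0$, because $0\le G\le\beta(s)$. Put
\[
A=\int D\sin s\,d\omega,\qquad B=\int G\sin s\,d\omega,\qquad
M=\int\rho\,U^2\,dx\ .
\]

\begin{lemma}\label{EnergyLemma} { \ }

$A)$ $\int G^2\,d\omega\le\|G\|_{\Dir}^2$.

$B)$ $\frac52\big(M+\|G\|_{\Dir}^2\big)\le A+2B$.
\end{lemma}

\begin{proof}
A) Let $v=\sin s+\delta$ with $\delta>0$. Picone's inequality
$v'\cdot(G^2/v)'\le(G')^2$ and (\ref{Chain}) give
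\[
\int\frac{G^2\sin s}{\sin s+\delta}\,d\omega
=\la\sin s,G^2/v\ra_{\Dir}\le\|G\|_{\Dir}^2\ .
\]
Let $\delta\to0$.

B) The concave function $\sin t-\frac52\beta(t)$ takes its maximum on $[0,L]$
at $t_0=\arccos(5/7)$. The maximum is $\sqrt6-\frac52t_0<0.52$. Let $\phi$
agree with this function on $[0,t_0]$ and be constant on $[t_0,L]$. Then
$\phi$ is concave and $\phi'(L)=0$, so $\la G,\phi(s)\ra_{\Dir}\ge0$ by
(\ref{Chain}).

Put $\psi=\phi+\frac52\beta$. Then $\psi(t)\ge\sin t$, with equality on
$[0,t_0]$. We also have $\psi(t)\le2\sin t$. Indeed, $\psi(t)-2\sin t$ is
convex on $[t_0,L]$ and is negative at both ends, since
$0.52+\frac52(L-1)<2$.

By (\ref{GEq}) and $DU=0$ we have $\la G,U\ra_{\Dir}=M$. Hence
\begin{align*}
\tfrac52\big(M+\|G\|_{\Dir}^2\big)
&=\tfrac52\la G,\beta(s)\ra_{\Dir}\ \le\ \la G,\psi(s)\ra_{\Dir}\\
&=\int\rho\,U\psi(s)\,dx-\int D\psi(s)\,d\omega
\ \le\ 2\int\rho\,U\sin s\,dx-A\ .
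\end{align*}
Finally, computing $\la G,\sin s\ra_{\Dir}$ by both (\ref{Chain}) and
(\ref{GEq}) shows that $\int\rho\,U\sin s\,dx=A+B$.
\end{proof}

Define
\[
\eta_0=(s')^2(\sin s-D)+\rho\,U,\qquad
W=U-(s')^2\beta(s)=\rho\,U-(s')^2G\ .
\]
Then $\eta_0\ge0$, and (\ref{Chain}) and (\ref{GEq}) give
\begin{equation}\label{UEq}
\Delta U=\delta_p-\eta_0\,dx,\qquad \Delta G=\eta_0\,dx-\sin(s)\,\omega\ .
\end{equation}
Since $(s')^2+\rho=1$, convexity of the square and Lemma
\ref{EnergyLemma}(A) give
\begin{equation}\label{L2Bounds}
\begin{aligned}
\|\eta_0\|_2^2&\le\int(\sin s-D)^2\,d\omega+M\ \le\ \frac\pi4-A+M,\\
\|W\|_2^2&\le M+\|G\|_{\Dir}^2\ .
\end{aligned}
\end{equation}

\subsection{The correction for the measure}

Put $V=\gamma R_1\mu$, where $\gamma=\mu(U)/\mu(R_1\mu)\ge0$. Then
$\mu(V)=\mu(U)$, and
\begin{equation}\label{VEq}
\begin{gathered}
\cE_1(U,V)=\cE_1(V)=\gamma\mu(U),\\
\la f,V\ra=-\la f,V\ra_{\Dir}\quad\text{for }f\in\Dir_\mu(\Gamma).
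\end{gathered}
\end{equation}

\begin{lemma}\label{VLemma}
$\cE_1(V)\le3\la\eta_0,V\ra$.
\end{lemma}

\begin{proof}
The function $\xi=\eta_0-U=(s')^2(\sin s-D-U)$ is nonnegative, because $D$
and $U$ are each at most $\sin s$ and $DU=0$. By (\ref{UEq}),
$R_1\delta_p=U+R_1\xi$.

Put $Z=U-\frac34R_1\delta_p$. By (\ref{Hyp}),
$Z(p)\le\frac\pi2-1-\frac{3\pi}{16}<0$. Therefore
\[
\cE_1(Z_+)=\cE_1(Z,Z_+)=\tfrac14Z_+(p)-\la\xi,Z_+\ra\le0,
\]
and so $Z\le0$. This says that $U\le3R_1\xi$, and hence $U\le3R_1\eta_0$.
Integrating against the positive measure $\gamma\mu$ and using the symmetry
of $R_1$ gives the result.
\end{proof}

Now put
\[
X=U-V\in\Dir_\mu(\Gamma),\qquad \eta=\eta_0-V\ .
\]
By (\ref{UEq}) and (\ref{VEq}),
\begin{equation}\label{Decomp}
f(p)=\la f,\eta\ra+\la f,X\ra_{\Dir}
\qquad\text{for all }f\in\Dir_\mu(\Gamma).
\end{equation}
We measure the size of the corrections by
\[
\Sigma=\tfrac32\|W\|_2^2+2\|G\|_{\Dir}^2+2\|V\|_{\Dir}^2\ .
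\]

\begin{proposition}\label{TotalProp}
The quantity $\cB=\|\eta\|_2^2+2\la\eta,X\ra+\|X\|_{\Dir}^2$ satisfies
\[
\cB\ \le\ \frac\pi2-\Sigma-\frac13\cE_1(V)\ .
\]
\end{proposition}

\begin{proof}
First consider $\cB_0=\|\eta_0\|_2^2+2\la\eta_0,U\ra+\|U\|_{\Dir}^2$. By
(\ref{UEq}), its last two terms add up to $2U(p)-\|U\|_{\Dir}^2$. We have
\begin{gather*}
2\beta(L)-\|\beta(s)\|_{\Dir}^2=\pi-2-\int_0^L(1-\cos t)^2\,dt=\frac\pi4,\\
\la\beta(s),G\ra_{\Dir}=G(p)-B\ .
\end{gather*}
Substituting $U=\beta(s)-G$ thus gives
$2U(p)-\|U\|_{\Dir}^2=\frac\pi4-2B-\|G\|_{\Dir}^2$. By (\ref{L2Bounds}) and
Lemma \ref{EnergyLemma}(B),
\begin{align*}
\cB_0&\le\frac\pi2-(A+2B)+M-\|G\|_{\Dir}^2\\
&\le\frac\pi2-\frac32M-\frac72\|G\|_{\Dir}^2
\ \le\ \frac\pi2-\frac32\|W\|_2^2-2\|G\|_{\Dir}^2\ .
\end{align*}
Expanding $\cB$ and using (\ref{VEq}), we find
\begin{align*}
\cB-\cB_0&=-4\la\eta_0,V\ra+3\|V\|_2^2+\|V\|_{\Dir}^2-2\cE_1(U,V)\\
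&=-4\la\eta_0,V\ra+\cE_1(V)-2\|V\|_{\Dir}^2\ .
\end{align*}
Lemma \ref{VLemma} completes the proof.
\end{proof}

\subsection{Eigenfunctions with small eigenvalue}

If there were no corrections, an eigenfunction with eigenvalue at most $1$
would satisfy $|\la f,\eta\ra|\le|f(p)|$. The next result shows that the
total failure of this inequality is smaller than the gain $\Sigma$ in
Proposition \ref{TotalProp}.

\begin{proposition}\label{LowProp}
There are real numbers $e_n$, defined for those $n$ with $\lambda_n\le1$,
such that
\[
|\la f_n,\eta\ra+\lambda_ne_n|\le|f_n(p)|,\qquad
\sum_{\lambda_n\le1}(1-\lambda_n)e_n^2\le0.95\,\Sigma\ .
\]
If $W=G=V=0$, then all the $e_n$ vanish.
\end{proposition}

\begin{proof}
Put $b_j(t)=\sum_{i\ge0}(-1)^it^{2i+2j+1}/(2i+2j+1)!$. Then $b_0=\sin$,
$b_1=\beta$, and $b_j''=b_{j-1}$. Since $L^2<5/2$, the alternating series
give, for $j\ge1$ and $0\le t\le L$,
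\[
\frac78\cdot\frac{t^{2j+1}}{(2j+1)!}\le b_j(t)\le\frac{t^{2j+1}}{(2j+1)!},
\qquad 0\le b_j'(t)\le\frac{t^{2j}}{(2j)!}\ .
\]
The quotients $\varphi_j=b_j/\beta$ are smooth on $[0,L]$, and
$1=\varphi_1\ge\varphi_2\ge\cdots\ge0$. For $j\ge2$,
\[
\varphi_j(t)\le\frac{48}7\cdot\frac{t^{2j-2}}{(2j+1)!},\qquad
|\varphi_j'(t)|\le\frac{48}7\cdot\frac{t^{2j-3}}{(2j)!}\ .
\]
The second bound holds because it holds for each of the two nonnegative
terms in $\varphi_j'=b_j'/\beta-\varphi_j\beta'/\beta$. Summing over $j$,
\begin{equation}\label{PhiSums}
\begin{aligned}
\sum_{j\ge2}\|\varphi_j\|_\infty
&\le\frac{48}{7L^3}\Big(\sinh L-L-\frac{L^3}6\Big)<0.15,\\
\sum_{j\ge2}\|\varphi_j'\|_\infty
&\le\frac{48}{7L^3}\Big(\cosh L-1-\frac{L^2}2\Big)<0.49\ .
\end{aligned}
\end{equation}
As $\mu\ge0$ and $U\ge0$, we can choose $1=c_1\ge c_2\ge\cdots\ge0$ with
$\mu(\varphi_j(s)U)=c_j\mu(U)$. Then $X_j=\varphi_j(s)U-c_jV$ belongs to
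$\Dir_\mu(\Gamma)$, and
\[
b_j(s)=X_j+\varphi_j(s)G+c_jV,\qquad
X_j-(s')^2b_j(s)=\varphi_j(s)W-c_jV\ .
\]

Let $f=f_n$ and $\lambda=\lambda_n\le1$. Using
$\la f,X_j\ra_{\Dir}=\lambda\la f,X_j\ra$ and (\ref{VEq}), we obtain
\begin{multline}\label{Ej}
\la f,b_j(s)\ra_{\Dir}-\lambda\int f\,b_j(s)\,d\omega\\
=\la f,\varphi_j(s)G\ra_{\Dir}+\lambda\la f,\varphi_j(s)W\ra
+(1+\lambda)c_j\la f,V\ra_{\Dir}\ .
\end{multline}
The function $b=\sum_{j\ge1}(-\lambda)^{j-1}b_j$ solves
$b''+\lambda b=\sin t$ with $b(0)=b'(0)=0$. Hence
\[
Y:=b'(L)=\int_0^L\cos\big(\sqrt\lambda\,(L-t)\big)\sin t\,dt\ \in\ [0,1].
\]
Multiply (\ref{Ej}) by $(-\lambda)^{j-1}$ and sum over $j\ge1$. By
(\ref{Chain}), the left side becomes $Yf(p)-\int f\sin s\,d\omega$. On the
other hand, (\ref{UEq}) and (\ref{VEq}) give
\[
\la f,\eta\ra=\int f\sin s\,d\omega+\la f,G\ra_{\Dir}+\la f,V\ra_{\Dir}\ .
\]
It follows that $Yf(p)=\la f,\eta\ra+\lambda e_n$, where
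\[
e_n=\sum_{j\ge1}(-\lambda)^{j-1}\la f,\varphi_j(s)W\ra
-\sum_{j\ge2}(-\lambda)^{j-2}\la f,\varphi_j(s)G\ra_{\Dir}
+\theta\la f,V\ra_{\Dir}
\]
and $\theta=1-(1+\lambda)\sum_{j\ge2}(-\lambda)^{j-2}c_j$. This proves the
first and last assertions. The alternating sum in $\theta$ lies in $[0,1]$,
so $|\theta|\le1$.

It remains to sum over $n$. Bessel's inequality gives
\[
\sum_n\la f_n,u\ra^2\le\|u\|_2^2,\qquad
\sum_n\frac{\la f_n,v\ra_{\Dir}^2}{\lambda_n}\le\|v\|_{\Dir}^2
\]
for $u\in L^2(\Gamma)$ and $v\in\Dir(\Gamma)$. By Lemma
\ref{EnergyLemma}(A),
\[
\|\varphi_j(s)G\|_{\Dir}
\le(\|\varphi_j\|_\infty+\|\varphi_j'\|_\infty)\|G\|_{\Dir}\ .
\]
Also $\lambda^i(1-\lambda)\le\frac14$ for $i\ge1$ and $0\le\lambda\le1$.
Minkowski's inequality and (\ref{PhiSums}) therefore yield
\[
\Big(\sum_{\lambda_n\le1}(1-\lambda_n)e_n^2\Big)^{1/2}
\le1.075\,\|W\|_2+0.32\,\|G\|_{\Dir}+0.5\,\|V\|_{\Dir}\ .
\]
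By the Cauchy-Schwarz inequality, the square of the right side is at most
\[
\Big(\frac{1.075^2}{3/2}+\frac{0.32^2}2+\frac{0.5^2}2\Big)\Sigma
\ \le\ 0.95\,\Sigma\ .\qedhere
\]
\end{proof}

\section{The error for probability measures}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $\mu\ge0$ and $\Gamma$ is connected, every function in
$\Dir_\mu(\Gamma)$ has a zero.

We begin with the second inequality in (\ref{MainIneq}). For $N\ge1$ it
follows from (\ref{Interlace}) and (\ref{Fried}). For $N=0$, glue two copies
of $\Gamma$ at a zero of $f_1$. The function equal to $f_1$ on one copy and
$-f_1$ on the other has mean zero and Rayleigh quotient $\lambda_1$. Applying
(\ref{Fried}) to this graph of length $2\ell$ gives
$\lambda_1\ge\pi^2/(4\ell^2)$.

The first inequality is unchanged when $\Gamma$ is rescaled, so we may assume
that $\lambda_{N+1}=1$. Suppose that $T_N(p)\ge L=\pi/2$ at some point $p$.
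We will show that then $T_N(p)=L$.

The function $u=g_\mu(\cdot,p)$ satisfies
$\|u\|_{\Dir}^2=u(p)\ge T_N(p)\ge L$. If $y$ is a zero of $u$, then
$u(p)^2\le r(p,y)\|u\|_{\Dir}^2$, so $r(p,y)\ge L$. By continuity there is a
point $w$ with $r(p,w)=L$. Also $2R_1(p,p)\ge T_N(p)\ge\pi/2$ by
(\ref{Bessel}). Thus (\ref{Hyp}) holds, and \S\ref{DecompSection} applies.

Put $y_n=\la f_n,\eta\ra$ and $z_n=\la f_n,X\ra$. By (\ref{Decomp}),
$f_n(p)=y_n+\lambda_nz_n$. Therefore
\[
Q_n:=\frac{f_n(p)^2+(\lambda_n-1)y_n^2}{\lambda_n}
=y_n^2+2y_nz_n+\lambda_nz_n^2\ .
\]
Since $X\in\Dir_\mu(\Gamma)$, we have $\sum y_nz_n=\la\eta,X\ra$ and
$\sum\lambda_nz_n^2=\|X\|_{\Dir}^2$. Together with
$\sum y_n^2\le\|\eta\|_2^2$, this gives $\sum_nQ_n\le\cB$. For $n\le N$ we
have $\lambda_n\le1$, and Proposition \ref{LowProp} gives
\[
Q_n\ \ge\ \frac{(y_n+\lambda_ne_n)^2+(\lambda_n-1)y_n^2}{\lambda_n}
\ =\ (y_n+e_n)^2-(1-\lambda_n)e_n^2\ .
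\]
Combining these facts with Propositions \ref{TotalProp} and \ref{LowProp},
we arrive at
\begin{equation}\label{Final}
T_N(p)+\sum_{n>N}\Big(1-\frac1{\lambda_n}\Big)y_n^2
+\sum_{n\le N}(y_n+e_n)^2+\frac{\Sigma}{20}+\frac{\cE_1(V)}3\ \le\ L\ .
\end{equation}
Every term on the left is nonnegative. Hence $T_N(p)=L$, which proves
(\ref{MainIneq}).

Now suppose that $\eps_N(\Gamma,\mu)=\ell/(N+1)$. In our normalization this
means that $\ell=(N+1)L$ and that $T_N(p)=L$ for some $p$. All the other
terms on the left of (\ref{Final}) must then vanish. As $G(w)=0$, we get
$W=G=V=0$. It follows that $e_n=0$ for $n\le N$, and that
$(1-\lambda_n)y_n=0$ for all $n$.

From $W=G=0$ we see that $|s'|=1$ almost everywhere on $\{s>0\}$, and that
$\eta=\sin s$. From $\mu(\beta(s))=\mu(V)=0$ we see that $\mu$ gives no mass
to $\{s>0\}$. Thus $\sin s\in\Dir_\mu(\Gamma)$, and (\ref{Chain}) gives
\[
\lambda_ny_n=\la f_n,\sin s\ra_{\Dir}=y_n-f_n(w).
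\]
Hence $f_n(w)=0$ for all $n$. Every function in $\Dir_\mu(\Gamma)$ therefore
vanishes at $w$, which means that $\mu=\delta_w$.

If $N=0$, then $r(p,w)=\ell$, so $\Gamma$ is a segment with endpoints $p$ and
$w$. If $N\ge1$, then $\nu_N\le\lambda_{N+1}=1$ forces equality in
Friedlander's theorem, so $\Gamma$ is a star with $N+1$ edges of length $L$.
On a tree, $s'$ vanishes off the path from $w$ to $p$, while $s>0$ on the
whole component of $\Gamma\setminus\{w\}$ containing $p$. That component is
thus a segment of length $L$ ending in a leaf, and so $w$ is the center. The
converse is the example in the introduction.
\end{proof}

\section{Uniform convergence for continuous functions}

In this section we prove Theorem \ref{FunctionThm}. The letters $C$ and $c$
denote positive constants depending only on $\Gamma$ and its vertex set.

By (\ref{TailBound}) and Theorem \ref{SignedThm}(B), for every signed $\mu$,
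every $N\ge1$ and every $u\in\Dir(\Gamma)$,
\begin{equation}\label{Jackson}
\|u-S_N^\mu u\|_\infty\le\eps_N(\Gamma,\mu)^{1/2}\|u\|_{\Dir}
\le CN^{-1/2}\|u\|_{\Dir}\ .
\end{equation}
Let $F_N$ be the function which is affine on each $I\in\cI_N$ and agrees with
$F$ at the endpoints.

\begin{proof}[Proof of Theorem \ref{FunctionThm}]
A) We first prove the estimate. Write $q=q_N(F)$. Let $K$ be affine on each
$I\in\cI_N$, with value at each endpoint equal to the largest oscillation of
$F$ on an adjacent interval. Then $|F-F_N|\le K\le q$, and
\[
\|F_N\|_{\Dir}+\|K\|_{\Dir}\le CN^{1/2}q,\qquad \|K\|_2\le CN^{-1/2}q\ .
\]
Since $\mu\ge0$, there is a $\theta\in[-1,1]$ such that $u=F_N+\theta K$
satisfies $\mu(u)=\mu(F)$. Put $v=F-u$, so that $|v|\le2K$ and
\[
F-S_N^\mu F=(u-S_N^\mu u)+v-\sum_{n\le N}\la v,f_n\ra f_n\ .
\]
The first term is bounded by $Cq$, by (\ref{Jackson}), and the second by
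$2q$. Lemma \ref{ResolventLemma} with $t=\nu_N$, together with
(\ref{Interlace}) and (\ref{Fried}), gives
$\sum_{n\le N}f_n(x)^2\le2\nu_NR_{\nu_N}(x,x)\le CN$. So the third term is
bounded by $CN^{1/2}\|v\|_2\le Cq$. This proves the estimate, and with it the
sufficiency of $q_N(F)\to0$.

Conversely, suppose that $\sup_\mu\|F-S_N^\mu F\|_\infty\to0$. This supremum
is finite for each $N\ge0$, by what we have just proved. For $t>0$ put
\[
A_t^\mu F=\mu(F)+\sum_{n\ge1}\frac t{t+\lambda_n}\la F-\mu(F),f_n\ra f_n\ .
\]
Summation by parts shows that $A_t^\mu F$ is a weighted average of the
$S_N^\mu F$, in which the indices $N<k$ have total weight
$\lambda_k/(t+\lambda_k)\le\nu_k/t$. Hence
\[
\delta(t):=\sup_\mu\|F-A_t^\mu F\|_\infty\ \to\ 0\qquad(t\to\infty).
\]
The function $u=A_t^\mu F\in\Dir(\Gamma)$ is characterized by $\mu(u)=\mu(F)$
and $\cE_t(u,v)=t\la F,v\ra$ for all $v\in\Dir_\mu(\Gamma)$. Writing
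$H=F-tR_tF$, we deduce that
\[
F-A_t^\mu F=H-\frac{\mu(H)}{\mu(R_t\mu)}\,R_t\mu\ .
\]
For $\mu=dx/\ell$ we have $\mu(H)=0$, so $\|H\|_\infty\le\delta(t)$. Therefore
\begin{equation}\label{Homog}
|\mu(H)|\cdot\|R_t\mu\|_\infty\le2\delta(t)\,\mu(R_t\mu)
\end{equation}
for all probability measures, and by homogeneity for all bounded positive
measures.

Take $t=N^2$. For $I\in\cI_N$ let $\alpha_I=\max_IH_+$, attained at $x_I$, and
put $\alpha=(\sum\alpha_I^2)^{1/2}$. Choose $x$ with $H(x)\ge0$, and let
$\mu=\alpha\delta_x+\sum\alpha_I\delta_{x_I}$. Then $\mu(H)\ge\alpha^2$, and
$\|R_t\mu\|_\infty\ge\alpha R_t(x,x)\ge c\alpha/N$ by (\ref{RBounds}).
Applying (\ref{Agmon}) on each $I$ gives
$\sum_I\max_Iu^2\le CN^{-1}\cE_t(u)$ for all $u\in\Dir(\Gamma)$, so
$\mu(R_t\mu)\le C\alpha^2/N$ by (\ref{Variational}). Now (\ref{Homog}) shows
that $\alpha\le C\delta(t)$. The same argument applies to $-H$, and hence
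\begin{equation}\label{HSmall}
q_N(H)\to0,\qquad \|H\|_2^2=o(1/N).
\end{equation}

Let $a_j$ be the coefficients of $F$ in an orthonormal eigenbasis of the
Kirchhoff Laplacian. Those of $H$ are $a_j\nu_j/(\nu_j+t)$, so (\ref{HSmall})
and monotonicity give $\sum_{\nu_j>z}a_j^2=o(z^{-1/2})$ as $z\to\infty$.
Consequently
\[
\|tR_tF\|_{\Dir}^2\le\sum_j\min(\nu_j,t)\,a_j^2
=\int_0^t\sum_{\nu_j>z}a_j^2\,dz=o(N).
\]
Since $q_N(u)^2\le CN^{-1}\|u\|_{\Dir}^2$ for $u\in\Dir(\Gamma)$, we conclude
that $q_N(F)\le q_N(H)+q_N(tR_tF)\to0$.

B) Sufficiency is (\ref{Jackson}). Suppose that $F\notin\Dir(\Gamma)$. The
interpolants $F_j$ converge uniformly to $F$, so by weak compactness
$d_j=\|F_j\|_{\Dir}\to\infty$. Fix $p\in\Gamma$ and $N\ge1$, and for large $j$
consider the signed measure
\[
\mu_j=\delta_p+d_j^{-3/2}\Delta F_j,
\]
which has total mass one. As $\Delta F_j$ is supported where $F=F_j$, we have
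$\mu_j(F)=F(p)+d_j^{1/2}\to\infty$. For $n\le N$, the eigenfunctions of
$\mu_j$ satisfy
\[
|f_n(p)|=d_j^{-3/2}|\la F_j,f_n\ra_{\Dir}|\le d_j^{-1/2}\sqrt{\nu_N}\ \to\ 0.
\]
Thus $S_N^{\mu_j}F(p)=(1+o(1))\mu_j(F)\to\infty$, and
$\sup_\mu\|F-S_N^\mu F\|_\infty=\infty$ for every $N\ge1$.
\end{proof}

\end{document}
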